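\documentclass[12pt,fleqn]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\er}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\sub}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\con}{\mathfrak c}
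\newcommand{\lra}{\longrightarrow}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}
\baselineskip=17pt

\title[The CCKY problem without CH]{Twisted sums of $c_0$ and $C(K)$-spaces:\\ The CCKY problem without the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Marciszewski and Plebanek showed that the continuum hypothesis yields a nontrivial twisted sum of $c_0$ with each nonseparable space $C(K)$. We reach the same conclusion from a weaker assumption, which holds in the Cohen and random models with arbitrarily large continuum. We also answer their question whether the conclusion can fail for a space $K$ of weight at least $\con$: consistently, there is a separable compact space $K$ of weight $\con$ such that all twisted sums of $c_0$ and $C(K)$ are trivial. On the way we determine, under Martin's axiom, which Banach spaces of density less than $\con$ have only trivial twisted sums with $c_0$.
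\end{abstract}

\maketitle

\section{Introduction}

Given a Banach space $Y$, a \emph{twisted sum} of $c_0$ and $Y$ is an exact sequence
\[ 0\lra c_0\lra X\lra Y\lra 0 \]
of Banach spaces and bounded operators. It is \emph{trivial} when the copy of $c_0$ is complemented in $X$, and one writes $\ext(Y,c_0)=0$ if there are no other twisted sums. Sobczyk's theorem says that this is so for separable $Y$. Cabello S\'anchez, Castillo, Kalton and Yost \cite{CCKY03} asked about the converse for spaces of continuous functions; their question is known as the CCKY problem.

\begin{problem}\label{i:1}
Is $\ext(C(K),c_0)\neq 0$ for every nonmetrizable compact space $K$?
\end{problem}

Positive answers for special classes of compacta were found by Castillo \cite{Ca16}, Correa and Tausk \cite{CT16} and Correa \cite{Co20}. Marciszewski and Plebanek \cite{MP18} gave counterexamples under Martin's axiom (MA) and $\omega_1<\con$, and more were added in \cite{CT19}; all of them have weight less than $\con$. Then Avil\'es, Marciszewski and Plebanek \cite[Theorem 5.8]{AMP20} proved that the answer is positive under the continuum hypothesis (CH). They also settled in ZFC several cases in which the weight is at least $\con$. This suggests that their theorem could be an instance of a ZFC result on all such spaces, and they posed the following question \cite[Problem 1.2]{AMP20}.

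\begin{problem}\label{i:2}
Is it consistent that $\ext(C(K),c_0)=0$ for some compact space $K$ of weight at least $\con$?
\end{problem}

We weaken the assumption in the theorem of \cite{AMP20} and solve Problem \ref{i:2}. The results are as follows.

\begin{description}
\item[Theorem \ref{w:4}] Suppose that $\con<2^{\omega_1}$, or merely that the principle $(\star)$ of Definition \ref{w:1} holds. If $\ext(C(K),c_0)=0$ then either $K$ is metrizable or $K$ contains a nonmetrizable compactum with a small diagonal. Spaces of the latter kind do not exist under CH, so this contains the theorem of \cite{AMP20}. It also gives a positive answer to Problem \ref{i:1} in the Cohen and random models, where $\con$ can be arbitrarily large.

\item[Theorem \ref{ma:1}] Under MA, $\ext(Y,c_0)=0$ for every subspace $Y$ of $\ell_\infty$ of density less than $\con$. Consequently, for $K$ of weight less than $\con$, we have $\ext(C(K),c_0)=0$ exactly when $K$ is separable. This extends the counterexamples of \cite{MP18,CT19} to all separable compacta of such weight.

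\item[Theorem \ref{f:5}] It is consistent with MA and $\con=\omega_2$ that $\ext(C(K),c_0)=0$ for a separable zero-dimensional compact space $K$ of weight $\con$. Thus Problem \ref{i:2} has a positive answer, and the theorem of \cite{AMP20} does not extend to a ZFC theorem on spaces of weight at least $\con$.
\end{description}

All three results concern liftings of operators into $\ell_\infty/c_0$. The space in Theorem \ref{f:5} is a compactification of $\omega$ in which one point has only clopen sets of weight $\le\omega_1$ away from it. Theorem \ref{ma:1} handles each of these sets. The main work is to control operators near the exceptional point. Section \ref{ring} does this using four combinatorial properties of a ring of sets, and Section \ref{forcing} constructs such a ring.

The construction borrows from the study of automorphisms of $\cP(\omega)/{\rm fin}$. Filling one gap generically while making another one indestructible goes back to Shelah \cite{Sh82} and Shelah and Stepr\={a}ns \cite{SS88}; see also Veli\v{c}kovi\'c \cite{Ve93} and Dow \cite{Do22}. The use of the Kalton--Roberts theorem to correct approximately additive liftings is in the spirit of Farah \cite{Fa00}.

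We have not been able to remove the small diagonal alternative from Theorem \ref{w:4}, although no consistent example of such a space seems to be known. Nor do we know whether our example can be made heavier.

\begin{problem}\label{i:3}
Does $\con<2^{\omega_1}$ alone give a positive answer to Problem \ref{i:1}? Is it provable in ZFC that $\ext(C(K),c_0)\neq0$ when the weight of $K$ is greater than $\con$?
\end{problem}

\section{Preliminaries}\label{prel}

Compact spaces are Hausdorff and Banach spaces are real. Functionals on $C(K)$ are treated as signed Radon measures. `Almost all' means all but finitely many, and $\sub^*$, $=^*$ denote inclusion and equality up to a finite set. These symbols also apply to functions, viewed as graphs; if $s=^*s'$ then $s'$ is a \emph{finite modification} of $s$. A natural number $m$ is the set $\{0,\ldots,m-1\}$.

\subsection{Liftings}
Let $q:\ell_\infty\lra\ell_\infty/c_0$ be the quotient map. A \emph{lifting} of an operator $T:Y\lra\ell_\infty/c_0$ is a bounded operator $S:Y\lra\ell_\infty$ with $qS=T$. It has the form $Sy=(\nu_k(y))_k$, where $\nu_k\in Y^*$ and $\|S\|=\sup_k\|\nu_k\|$. We rely on \cite[Theorems 3.1 and 3.2]{AMP20}.

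\begin{theorem}\label{p:1}
For an infinite-dimensional Banach space $Y$, we have $\ext(Y,c_0)=0$ if and only if every operator $T:Y\lra\ell_\infty/c_0$ has a lifting. In that case there is $r>0$ such that each $T$ has a lifting of norm at most $r\|T\|$.
\end{theorem}

We often fix a linear, possibly unbounded, map $t:Y\lra\ell_\infty$ with $qt=T$, and write $t_k$ for its coordinates. Then $\limsup_k|t_k(y)|=\|Ty\|$. It follows, using a finite net, that $\limsup_k\|t_k|F\|\le\|T\|$ for every finite-dimensional $F\sub Y$.

\subsection{Small diagonals}\label{prel:sd}
Call a family of distinct pairs $(x_\xi,y_\xi)$, $\xi<\omega_1$, of points of a compact space $K$ \emph{vanishing} if $x_\xi\neq y_\xi$ for all $\xi$, while each $f\in C(K)$ satisfies $f(x_\xi)=f(y_\xi)$ for all but countably many $\xi$. The space $K$ has a \emph{small diagonal} if there is no such family. Hu\v{s}ek \cite{Hu77} asked whether the following is true.
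\begin{enumerate}
\item[(H)] Every compact space with a small diagonal is metrizable.
\end{enumerate}
Juh\'asz and Szentmikl\'ossy \cite{JS92} derived (H) from CH. It also holds after adding any number of Cohen reals, or of random reals, to a model of CH; see Dow and Hart \cite{DH14}.

Two cases of (H) are easy in ZFC. If $K$ has weight $\omega_1$, take a dense set $\{f_\xi:\xi<\omega_1\}$ in $C(K)$ and choose $x_\xi\neq y_\xi$ not separated by any $f_\zeta$ with $\zeta<\xi$. If $K$ is scattered and nonmetrizable, take a point $z$ of least Cantor--Bendixson rank among those with no countable neighborhood. Any $\omega_1$ points $x_\xi\neq z$ from a small enough clopen neighborhood of $z$ give a vanishing family $(x_\xi,z)$.

\subsection{Nearly additive set functions}
We need the theorem of Kalton and Roberts \cite{KR83} for finite sets.

\begin{theorem}\label{p:2}
Let $I$ be finite and let $\psi:\cP(I)\lra\er$ satisfy $\psi(\emptyset)=0$ and $|\psi(b\cup c)-\psi(b)-\psi(c)|\le\gamma$ for disjoint $b,c$. Then there is a signed measure $\nu$ on $I$ with $|\psi(b)-\nu(b)|\le45\gamma$ for all $b\sub I$.
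\end{theorem}

\subsection{Separation of pairs}
Let $P,N$ be disjoint subsets of $\omega$. A set $Z$ \emph{separates} $(P,N)$ if $P\sm Z$ and $N\cap Z$ are empty, and \emph{almost separates} $(P,N)$ if they are finite. Join two such pairs by an edge when $(P\cap N')\cup(P'\cap N)\neq\emptyset$. This graph is open in the product topology. An uncountable clique in it is called a \emph{Luzin family}.

No set $Z$ almost separates uncountably many members of a Luzin family. Indeed, two of them would have the same finite sets $P\sm Z$ and $N\cap Z$, and such pairs are not joined.

The next result is the single step in Todorcevic's consistency proof for the open coloring axiom; see \cite[Theorem 4.4 and Chapter 8]{To89}.

\begin{theorem}[CH]\label{p:3}
If an open graph on a separable metrizable space is not a countable union of independent sets, then some ccc poset of size $\omega_1$ adds an uncountable clique to it.
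\end{theorem}

\section{$C(K)$ spaces under weak forms of the continuum hypothesis}\label{weak}

\begin{definition}\label{w:1}
We denote by $(\star)$ the following statement. For every $n\ge2$ and every family $(r_\xi)_{\xi<\omega_1}$ in a Polish space $R$ there is $\vf:\omega_1\lra n$ such that each Borel function $F:R\lra n$ satisfies $F(r_\xi)=\vf(\xi)$ for some $\xi$.
\end{definition}

\begin{lemma}\label{w:2}
The principle $(\star)$ follows from $\con<2^{\omega_1}$. It also holds in every extension by at least $\omega_2$ Cohen reals, or by at least $\omega_2$ random reals.
\end{lemma}

\begin{proof}
List the continuous maps $2^{\omega_1}\lra n$ as $B_\xi$, $\xi<\omega_1$. If $(\star)$ fails for $n$ and $(r_\xi)$, then for each $z\in2^{\omega_1}$ there is a Borel function $F_z$ with $F_z(r_\xi)\neq B_\xi(z)$ for all $\xi$. If $\con<2^{\omega_1}$ then some distinct points $z_0,\ldots,z_{n-1}$ have the same function $F$. Choose $\xi$ with $B_\xi(z_j)=j$ for all $j<n$. No value is left for $F(r_\xi)$, a contradiction.

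In the forcing extensions we may take $R=2^\omega$. The family $(r_\xi)$ depends on $\omega_1$ of the generic reals. Use $\omega_1$ other generic reals to define the values $\vf(\xi)$, one for each $\xi$, through a partition of $2^\omega$ into $n$ nonempty clopen sets. A code for $F$ depends on countably many generic reals. Hence there is a countably infinite set of indices on which $\vf$ is Cohen (or random) over a model containing $F$ and $(r_\xi)$. On that set $\vf(\xi)=F(r_\xi)$ infinitely often.
\end{proof}

\begin{lemma}\label{w:3}
There are distinct infinite sets $b_\xi\sub\omega$, $\xi<\omega_1$, with the following property. Suppose that $Y$ and $r$ are as in Theorem \ref{p:1}, with $\ext(Y,c_0)=0$. Let $\lambda_\xi\in Y^*$ have norm at most $2$, and suppose that $\{\xi:\lambda_\xi(y)\neq0\}$ is countable for each $y\in Y$. Then there are $\nu_k\in Y^*$ of norm at most $2r$ such that
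\[ \lim_{k\in b_\xi}\nu_k(y)=\lambda_\xi(y)\quad\mbox{for all } \xi<\omega_1,\ y\in Y. \]
\end{lemma}

\begin{proof}
The usual construction of an Aronszajn tree \cite[II.5]{Ku80} gives injections $e_\alpha:\alpha\times\omega\lra\omega$, $\alpha<\omega_1$, with $e_\alpha\sub^*e_\beta$ for $\alpha<\beta$. The sets $b_\xi=e_{\xi+1}[\{\xi\}\times\omega]$ are infinite and almost disjoint.

Given $y$, take $\alpha$ such that $\lambda_\xi(y)=0$ for $\xi\ge\alpha$. Let $u\in\ell_\infty$ have the value $\lambda_\xi(y)$ at $e_\alpha(\xi,j)$ and vanish outside the range of $e_\alpha$. Increasing $\alpha$ changes $u$ at finitely many places only. Thus $Ty=q(u)$ defines an operator of norm at most $2$, and for every $\xi$ we have $u_k=\lambda_\xi(y)$ for almost all $k\in b_\xi$. The coordinates of a lifting of $T$ of norm at most $2r$ are as required.
\end{proof}

\begin{theorem}\label{w:4}
Assume $(\star)$. Let $K$ be a nonmetrizable compact space all of whose closed subspaces with a small diagonal are metrizable. Then $\ext(C(K),c_0)\neq0$.
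\end{theorem}

\begin{proof}
Suppose otherwise, and take $r$ from Theorem \ref{p:1} and $b_\xi$ from Lemma \ref{w:3}. Let $E$ be the set of points of $K$ that have no metrizable neighborhood.
\medskip

\noindent{\sc Case 1.} $E$ is infinite.
\medskip

As in \cite[Section 5]{AMP20}, we force the lifting to charge many disjoint open sets. Fix $n>4r$, $n\ge 2$, and pairwise disjoint open sets $U_j$, $j<n$, each meeting $E$. Every $U_j$ contains a nonmetrizable closed set, and hence a vanishing family $(x^j_\xi,y^j_\xi)$. Apply $(\star)$ to the family $(b_\xi)$ in the space of infinite subsets of $\omega$ to get $\vf:\omega_1\lra n$. Put $\lambda_\xi=\delta_{x^j_\xi}-\delta_{y^j_\xi}$, where $j=\vf(\xi)$, and take $(\nu_k)$ from Lemma \ref{w:3}.

Some $g:K\lra[0,1]$, continuous and vanishing outside $U_{\vf(\xi)}$, has $\lambda_\xi(g)=1$. Therefore $|\nu_k|(U_{\vf(\xi)})>1/2$ for almost all $k\in b_\xi$. On the other hand, $\|\nu_k\|<n/2$, so for every infinite $b\sub\omega$ there is a least $j=F(b)$ such that $|\nu_k|(U_j)\le1/2$ for infinitely many $k\in b$. The function $F$ is Borel and $F(b_\xi)\neq\vf(\xi)$ for all $\xi$, a contradiction.
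\medskip

\noindent{\sc Case 2.} $E$ is finite.
\medskip

Take a vanishing family $(x_\xi,y_\xi)$ in $K$. After removing finitely many pairs and reversing some others, we have $x_\xi\notin E$. Choose an open set $V_\xi\ni x_\xi$ with metrizable closure, and a continuous $g_\xi:K\lra[0,1]$ vanishing outside $V_\xi$, with $g_\xi(x_\xi)=1$ and $g_\xi(y_\xi)=0$.

We code the restrictions of $g_\xi$ by a single point. Fix pairwise disjoint lines $L_\zeta\sub\er^2$ and Borel isomorphisms $\iota_\zeta$ from the unit ball of $C(\overline{V_\zeta})$ onto $L_\zeta$. Let $z_\xi\in(\er^2)^\omega$ enumerate $\{\iota_\zeta(g_\xi|\overline{V_\zeta}):\zeta\le\xi\}$. For $z\in(\er^2)^\omega$, let $\pi_\zeta(z)$ be the preimage under $\iota_\zeta$ of the first term of $z$ on $L_\zeta$, or $0$ if there is no such term. Then $\pi_\zeta$ is Borel and $\pi_\zeta(z_\xi)=g_\xi|\overline{V_\zeta}$ for $\zeta\le\xi$.

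Apply $(\star)$ to $r_\xi=(b_\xi,z_\xi)$ to get $\vf:\omega_1\lra2$. Take $(\nu_k)$ from Lemma \ref{w:3} for $\lambda_\xi=\vf(\xi)(\delta_{x_\xi}-\delta_{y_\xi})$. Since the measures are Radon, there is $\alpha<\omega_1$ such that $\bigcup_{\zeta<\omega_1}V_\zeta\sm\bigcup_{\zeta<\alpha}V_\zeta$ is null for every $|\nu_k|$. Writing $V'_\zeta=V_\zeta\sm\bigcup_{\beta<\zeta}V_\beta$, consider the Borel function
\[ \Phi(b,z)=\limsup_{k\in b}\sum_{\zeta<\alpha}\int_{V'_\zeta}\pi_\zeta(z)\,{\rm d}\nu_k. \]
For $\xi\ge\alpha$ we have $\Phi(r_\xi)=\lim_{k\in b_\xi}\nu_k(g_\xi)=\vf(\xi)$. Modify the characteristic function of $\{\Phi<1/2\}$ at the countably many points $r_\xi$, $\xi<\alpha$. This gives a Borel function $F$ with $F(r_\xi)\neq\vf(\xi)$ for all $\xi$, again a contradiction.
\end{proof}

Lemma \ref{w:2} and the facts in \ref{prel:sd} now give the following.

\begin{corollary}\label{w:5}
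Problem \ref{i:1} has a positive answer if $\con<2^{\omega_1}$ and {\rm(H)} holds. It also has a positive answer after adding any number $\kappa\ge\omega_2$ of Cohen reals, or of random reals, to a model of CH.
\end{corollary}

\begin{corollary}\label{w:6}
If $\con<2^{\omega_1}$ then $\ext(C(K),c_0)\neq0$ for every compact space $K$ of weight $\omega_1$ and for every nonmetrizable scattered compact space $K$.
\end{corollary}

In \cite[Sections 4 and 6]{AMP20} the first assertion is obtained when $K$ carries only $\con$ measures, and the second when $|K|=\omega_1$.

\section{Spaces of small density under Martin's axiom}\label{ma}

Liftings are obtained in \cite{MP18,CT19} by forcing with finite approximations, under an extra assumption called the local extension property. We use a poset of the same kind. The point is that it is always ccc.

\begin{theorem}\label{ma:1}
Assume ${\rm MA}(\kappa)$ and let $Y$ be a closed subspace of $\ell_\infty$ of density at most $\kappa$. Then every operator $T:Y\lra\ell_\infty/c_0$ with $\|T\|<1$ has a lifting of norm at most $3$.
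\end{theorem}

\begin{proof}
Fix a linear map $t$ with $qt=T$. Finitely supported rational vectors of $\ell_1$ provide a countable weak$^*$ dense subset $D$ of $3B_{Y^*}$. A condition is a triple $(\sigma,F,\eps)$, where $\sigma\in D^{<\omega}$, $F\sub Y$ is a finite-dimensional subspace, $\eps>0$ is rational, and $\|t_k|F\|\le1$ for all $k\ge|\sigma|$. A condition $(\sigma',F',\eps')$ extends it if $\sigma'\supset\sigma$, $F'\supset F$, $\eps'\le\eps$ and
\[ \|(\sigma'(k)-t_k)|F\|\le\eps\quad\mbox{for } |\sigma|\le k<|\sigma'|. \]

Consider conditions $(\sigma,F,\eps)$ and $(\sigma,F',\eps)$ such that
\begin{equation}\label{amal}
(\forall k\ge|\sigma|)\,(\exists\nu\in3B_{Y^*})\quad \|(\nu-t_k)|F\|<\eps \mbox{ and } \|(\nu-t_k)|F'\|<\eps.
\end{equation}
Here $\nu$ can be taken from $D$. For any finite-dimensional $G\supset F+F'$ we have $\|t_k|G\|\le1$ for large $k$. Hence the two conditions have a common extension $(\sigma',G,\eps')$, with any given $\eps'\le\eps$ and with $\sigma'$ as long as we wish. By the Hahn--Banach theorem, (\ref{amal}) always holds when $F=F'$.
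\medskip

\noindent{\sc Claim.} The poset is ccc.
\medskip

Let $A$ be an uncountable set of conditions and let $M$ be a countable elementary submodel containing all these objects. Take $p=(\sigma,F,\eps)\in A\sm M$, and let $Z$ be the closure of $Y\cap M$. Since the unit sphere of $F$ is compact, there is a finite-dimensional subspace $E\in M$ with
\[ \dist(f,E)\le\dist(f,Z)+(\eps/3)\|f\|\quad\mbox{for } f\in F. \]
Extend $p$ to a condition $(\sigma^+,F+E,\eps)$. By elementarity there is $p'=(\sigma,F',\eps)\in A\cap M$ which is extended by the condition $(\sigma^+,F'+E,\eps)$. Note that $F'\sub Z$.

Fix $k\ge|\sigma^+|$ and take $\nu'\in B_{Y^*}$ that agrees with $t_k$ on $F'+E$. The functional $\theta=t_k-\nu'$ vanishes on $E$ and has norm at most $2$ on $F+E$. Therefore
\[ |\theta(f)|\le2\dist(f,Z)+(2\eps/3)\|f\|\quad\mbox{for } f\in F. \]
By the Hahn--Banach theorem for a sum of two seminorms, $\theta=\theta_1+\theta_2$ on $F$, where $\theta_1,\theta_2\in Y^*$, $\theta_1|Z=0$, $\|\theta_1\|\le2$ and $\|\theta_2\|\le2\eps/3$. The functional $\nu=\nu'+\theta_1$ has norm at most $3$, equals $t_k$ on $F'$, and is within $2\eps/3$ of $t_k$ on $F$. So (\ref{amal}) holds for $(\sigma^+,F,\eps)$ and $(\sigma^+,F',\eps)$, and $p,p'$ are compatible. This proves the claim.
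\medskip

For $y\in Y$ and $m\ge1$, the conditions with $y\in F$, $\eps\le1/m$ and $|\sigma|\ge m$ form a dense set. Take a filter meeting these sets for all $m$ and all $y$ from a dense subset of $Y$ of size at most $\kappa$. It gives a sequence $(\nu_k)$ in $3B_{Y^*}$ with $\nu_k(y)-t_k(y)\to0$ for all such $y$. By continuity, $(\nu_k)$ defines a lifting of $T$.
\end{proof}

The constant $3$ cannot be lowered: Korpalski and Plebanek \cite{KP23} show that every nonmetrizable separable compact line has a countable discrete extension with no extension operator of norm less than $3$. For such lines the corresponding upper bound under MA is due to Avil\'es and Korpalski \cite{AK}.

\begin{corollary}[MA]\label{ma:2}
A Banach space $Y$ of density less than $\con$ satisfies $\ext(Y,c_0)=0$ if and only if it embeds isomorphically into $\ell_\infty$. A compact space $K$ of weight less than $\con$ satisfies $\ext(C(K),c_0)=0$ if and only if it is separable.
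\end{corollary}

\begin{proof}
Both conditions are sufficient by Theorems \ref{ma:1} and \ref{p:1}. Under MA every compact space of weight less than $\con$ is a continuous image of $\beta\omega\sm\omega$ \cite{vDP80}. Applied to $B_{Y^*}$, this gives an embedding of $Y$ into $\ell_\infty/c_0$, and a lifting of it is an embedding into $\ell_\infty$. If $C(K)$ embeds into $\ell_\infty$ then it contains no copy of $c_0(\omega_1)$, so $K$ is ccc. Under MA, ccc compact spaces of weight less than $\con$ are separable \cite{Fr84}.
\end{proof}

\section{Trivial twisted sums from rings of sets}\label{ring}

Let $\cR$ be a ring of subsets of $\omega$ which contains all finite sets and does not contain $\omega$. For a finite set $\Sigma$, a \emph{$\Sigma$-node} is a function $s$ from a subset of $\omega$ into $\Sigma$ whose fibers belong to $\cR$. We put $[s]=\{x\in\Sigma^\omega:s\sub x\}$. A set of nodes is \emph{dense} if every node has an extension in it.

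Write $\Lambda=\{-1,0,1\}$. For a $\Lambda$-node $s$, let $\bar s\in\Lambda^\omega$ be its extension by zeros. Let $\cB$ be the set of all functions of the form $\bar s$. For $g\in\Lambda^\omega$ put $g^+=g^{-1}(1)$ and $g^-=g^{-1}(-1)$. A \emph{triple} is any $(s,P,N)$, where $s$ is a $\Lambda$-node and $P,N\sub\omega$ are disjoint.

\begin{definition}\label{r:1}
The ring $\cR$ is \emph{tame} if it has the following properties.
\begin{enumerate}
\item[(R1)] Each $a\in\cR$ has at most $\omega_1$ subsets in $\cR$.
\item[(R2)] For every sequence of pairwise disjoint finite sets, some $a\in\cR$ contains infinitely many of its terms.
\item[(R3)] Let $\Sigma$ be finite, let $r$ be a $\Sigma$-node and let $D_n$, $n<\omega$, be dense sets of $\Sigma$-nodes. Then there is a node $s\supset r$ such that, for every $x\in[s]$ and every $n$, some $s\cup(x|m)$ with $m<\omega$ extends a member of $D_n$.
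\item[(R4)] Let $\cF$ be a family of triples. Suppose that for every $\Lambda$-node $s'$ a single set almost separates all pairs $(P,N)$ such that $(s,P,N)\in\cF$ for some $s\sub s'$. Then there are a $\Lambda$-node $s_0$ and continuous maps $H_n:\Lambda^\omega\lra\cP(\omega)$, $n<\omega$, such that whenever $(s,P,N)\in\cF$ and $s\supset s_0$, some $H_n(\bar s)$ separates $(P,N)$.
\end{enumerate}
\end{definition}

In (R3) it is enough that $D_n$ be dense among the extensions of $r$, since we can add to $D_n$ all nodes that disagree with $r$ somewhere. In (R4) the sets $P,N$ may be taken inside any fixed countably infinite set.

\begin{theorem}\label{r:2}
Assume ${\rm MA}(\omega_1)$. If $\cR$ is tame and $K$ is the Stone space of the algebra generated by $\cR$, then $\ext(C(K),c_0)=0$.
\end{theorem}

The proof needs several lemmas. Let $Y\sub\ell_\infty$ be the closed span of $\{\chi_b:b\in\cR\}$. Fix $T:Y\lra\ell_\infty/c_0$ with $\|T\|\le1$ and a linear map $t$ with $qt=T$. We write $t_k(b)$ for $t_k(\chi_b)$, and similarly for other functionals. Put
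\[ \eta=10^{-4},\qquad \eps=\eta/27,\qquad W(h,\gamma)=\{k:t_k(h)>1-\gamma\}. \]
If $h,g\in\cB$ have disjoint supports then $\|h\pm g\|\le1$, so $t_k(h)+|t_k(g)|\le1+\gamma$ for almost all $k$. Hence, for such $h,g$ and $\gamma>0$,
\begin{equation}\label{small}
|t_k(g)|<2\gamma\mbox{ for almost all } k\in W(h,\gamma),\quad\mbox{and}\quad W(h,\gamma)\sub^*W(h+g,3\gamma).
\end{equation}

We first show that, on the sets $W(h,\eta)$, the map $t$ is approximated by countably many continuous maps.

\begin{lemma}\label{r:3}
There are $d_0\in\cR$ and functions $F^n_k:\cP(\omega)\lra[-2,2]$, each depending on finitely many coordinates, such that for every $h\in\cB$ and every $b\in\cR$ disjoint from $d_0$ there is $n$ with
\[ W(h,\eta)\sub^*R_n(b):=\{k:|F^n_k(b)-t_k(b)|\le3\eta\}. \]
\end{lemma}

\begin{proof}
Let $J=\eta\mathbb Z\cap[-1,1]$. For each $\Lambda$-node $s$ and each $h\in\cB$ with $\supp h\sub\dom s$, put into $\cF$ the triple $(s,P,N)$, where
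\begin{align*}
P&=\{(k,j)\in W(h,\eta)\times J:j\le t_k(\bar s)-2\eta\},\\
N&=\{(k,j)\in W(h,\eta)\times J:j\ge t_k(\bar s)+2\eta\}.
\end{align*}
If $s\sub s'$ then $\bar s'-\bar s$ vanishes on $\supp h$. By (\ref{small}), the set $\{(k,j)\in\omega\times J:j\le t_k(\bar s')\}$ almost separates $(P,N)$. So (R4) applies and gives $s_0$ and $H_n$. Define
\[ \Phi^n_k(x)=\max\bigl(\{-1\}\cup\{j:(k,j)\in H_n(x)\}\bigr). \]
If $H_n(\bar s)$ separates $(P,N)$, then $|\Phi^n_k(\bar s)-t_k(\bar s)|\le3\eta$ for every $k\in W(h,\eta)$ with $|t_k(\bar s)|\le1+\eta$, and so for almost all $k\in W(h,\eta)$.

Put $d_0=\dom s_0$ and let $F^n_k(b)$ be $\Phi^n_k(\bar s_0+\chi_{b\sm d_0})-t_k(\bar s_0)$, truncated to $[-2,2]$. This function is continuous and has finite range, so it depends on finitely many coordinates. Given $b$ and $h$, apply the above to the restriction $s$ of $\bar s_0+\chi_b$ to $d_0\cup b\cup\supp h$. The truncation does no harm, because $|t_k(b)|\le2$ for almost all $k$.
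\end{proof}

For $g\in\cB$ vanishing on $d_0$ and $\bn=(n_0,n_1,n_2)\in\omega^3$, write
\[ R_\bn(g)=R_{n_0}(g^+)\cap R_{n_1}(g^-)\cap R_{n_2}(g^+\cup g^-). \]
By Lemma \ref{r:3}, each $W(h,\eta)$ is almost contained in some $R_\bn(g)$. Next we insert between such sets a set that depends continuously on $h$.

\begin{lemma}\label{r:4}
There are a $\Lambda$-node $s_1$ and continuous maps $G_m:\Lambda^\omega\lra\cP(\omega)$ with the following property. For every $\Lambda$-node $r\supset s_1$ and every $g\in\cB$ vanishing on $d_0$ there are $h\in\cB\cap[r]$, $m$ and $\bn$ such that
\[ W(h,3\eps)\sub^*G_m(h)\sub R_\bn(g). \]
\end{lemma}

\begin{proof}
Say that $N\sub\omega$ is \emph{negligible above} $s$ if $N\cap W(\bar s',9\eps)$ is finite for every node $s'\supset s$. Let $\cF$ consist of the triples $(s,W(\bar s,3\eps)\sm N,N)$ with $N$ negligible above $s$. If $s\sub s'$ then, by (\ref{small}), $W(\bar s',9\eps)$ almost separates such a pair. Let $s_1$ and $G_m$ be given by (R4).

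Fix $r$ and $g$. It is enough to find $s\supset r$ and $\bn$ such that $\omega\sm R_\bn(g)$ is negligible above $s$, for then $h=\bar s$ works. If there are none, then each of the sets
\[ D_\bn=\{s':W(\bar s',9\eps)\not\sub^*R_\bn(g)\} \]
is dense among the extensions of $r$. By (R3), some $h\in\cB$ extends a member of every $D_\bn$. Since $27\eps=\eta$, (\ref{small}) gives $W(h,\eta)\not\sub^*R_\bn(g)$ for all $\bn$. This contradicts Lemma \ref{r:3}.
\end{proof}

We now pass from continuous maps to affine ones. A $\Lambda^2$-node $\rho$ is a pair $(\rho_1,\rho_2)$ of $\Lambda$-nodes with the same domain, and $[\rho]=[\rho_1]\times[\rho_2]$.

\begin{lemma}\label{r:5}
There are a $\Lambda^2$-node $r'$ and a countable family $\cS$ of sequences $(z_k,\nu_k)_k$, with $z_k\in\er$, $\nu_k\in\ell_1$ and $\|\nu_k\|\le9$, such that the following holds. For every $\Lambda^2$-node $r''\supset r'$ there are $(h,g)\in[r'']\cap\cB^2$ and $(z_k,\nu_k)_k\in\cS$ with
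\[ |t_k(g^+)-z_k-\nu_k(g^+)|\le1/6\quad\mbox{for almost all } k\in W(h,3\eps). \]
\end{lemma}

\begin{proof}
Let $E_{m,\bn}$ be the set of all $(x,y)\in\Lambda^\omega\times\Lambda^\omega$ such that
\[ |F^{n_0}_k(y^+)+F^{n_1}_k(y^-)-F^{n_2}_k(y^+\cup y^-)|\le9\eta\quad\mbox{for every } k\in G_m(x). \]
This set is closed. Hence the nodes $\rho$ for which $[\rho]$ is either contained in $E_{m,\bn}$ or disjoint from it form a dense set. Apply (R3) to these dense sets and to the node $(\bar s_1,0)$ restricted to $d_0\cup\dom s_1$, and call the resulting node $r'$.

We define one member of $\cS$ for each $m$, $\bn$ and each extension $\rho$ of $r'$ by finitely many values such that $[\rho]\sub E_{m,\bn}$. Put $d=\dom\rho$, $b_0=\rho_2^{-1}(1)$ and $c_0'=\rho_2^{-1}(-1)$. If $k\notin G_m(x)$ for all $x\in[\rho_1]$, let $z_k=0$ and $\nu_k=0$. Otherwise the expression
\[ \Theta(b,c)=F^{n_0}_k(b_0\cup b)+F^{n_1}_k(c_0'\cup c)-F^{n_2}_k(b_0\cup c_0'\cup b\cup c) \]
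satisfies $|\Theta(b,c)|\le9\eta$ for all disjoint $b,c\sub\omega\sm d$. Let $z_k=F^{n_0}_k(b_0)$ and $\psi(b)=F^{n_0}_k(b_0\cup b)-z_k$. Then
\[ \psi(b\cup c)-\psi(b)-\psi(c)=\Theta(b\cup c,\emptyset)-\Theta(b,c)-\Theta(c,\emptyset)+\Theta(\emptyset,c), \]
which is at most $36\eta$ in absolute value. The function $\psi$ depends on finitely many coordinates. So Theorem \ref{p:2} gives $\nu_k$, supported by a finite subset of $\omega\sm d$, with $|\psi(b)-\nu_k(b)|\le1620\eta$ for all $b\sub\omega\sm d$. In particular, $\|\nu_k\|\le2(4+1620\eta)<9$.

Now let $r''\supset r'$. Put $g=\bar r''_2$ and take $h,m,\bn$ from Lemma \ref{r:4} applied to $r''_1$ and $g$. As $G_m(h)\sub R_\bn(g)$ and $t_k$ is linear, $(h,g)\in E_{m,\bn}$. By the choice of $r'$, we have $(h,g)\in[\rho]\sub E_{m,\bn}$ for some extension $\rho$ of $r'$ by finitely many values. The corresponding member of $\cS$ satisfies, for every $k\in G_m(h)$,
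\[ |t_k(g^+)-z_k-\nu_k(g^+)|\le3\eta+1620\eta<1/6. \]
Since $W(h,3\eps)\sub^*G_m(h)$, the lemma follows.
\end{proof}

\begin{proposition}\label{r:6}
There are $a\in\cR$ and $\nu_k\in\ell_1$ with $\|\nu_k\|\le9$ such that, for every $h\in\cB$ vanishing on $a$, we have $\nu_k(h)\ge1/2$ for almost all $k\in W(h,\eps)$.
\end{proposition}

\begin{proof}
Suppose not. Fix $(z_k,\nu_k)_k\in\cS$ and write $e_k(b)=t_k(b)-z_k-\nu_k(b)$. Let $D$ be the set of $\Lambda^2$-nodes $\rho$ such that every $(h,g)\in[\rho]\cap\cB^2$ satisfies $|e_k(g^+)|>1/6$ for infinitely many $k\in W(h,3\eps)$.
\medskip

\noindent{\sc Claim.} The set $D$ is dense.
\medskip

Take a node $\rho$ with domain $d$, and put $b_0=\rho_2^{-1}(1)$. By our assumption there are $h_0\in\cB$ vanishing on $d$ and an infinite set $W\sub W(h_0,\eps)$ with $\nu_k(h_0)<1/2$ for $k\in W$. For such $k$,
\[ e_k(b_0\cup h_0^+)-e_k(b_0\cup h_0^-)=t_k(h_0)-\nu_k(h_0)>1/2-\eps>2/5. \]
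After shrinking $W$, one of the sets $b_0\cup h_0^+$, $b_0\cup h_0^-$, call it $b_1$, satisfies $|e_k(b_1)|>1/5$ for all $k\in W$.

Shrink $W$ so that $(\nu_k)_{k\in W}$ converges coordinatewise; the limit belongs to $\ell_1$. A gliding hump argument gives, after shrinking $W$ once more, a number $l$ and pairwise disjoint finite sets $I_k$ such that
\[ |\nu_k|\bigl(\omega\sm(l\cup I_k)\bigr)<\eps\quad\mbox{for } k\in W. \]
By (R2), some $a\in\cR$ contains $d$, $\supp h_0$, $l$ and infinitely many of the sets $I_k$. Extend $\rho$ to $a$ by using the values of $(h_0,\chi_{b_1})$ on $a\sm d$.

Let $(h,g)\in\cB^2$ extend this node. Then $g^+\cap a=b_1$. We have $|t_k(g^+\sm a)|<2\eps$ for almost all $k\in W$ by (\ref{small}), and $|\nu_k(g^+\sm a)|<\eps$ whenever $I_k\sub a$. Therefore $|e_k(g^+)|>1/5-3\eps>1/6$ for infinitely many $k\in W$. Moreover, $h$ agrees with $h_0$ on $\supp h_0$, so $W\sub^*W(h,3\eps)$ by (\ref{small}). This proves the claim.
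\medskip

We have one such dense set for each member of the countable family $\cS$. By (R3) there is $r''\supset r'$ such that every element of $[r'']$ extends a member of each of them. This contradicts Lemma \ref{r:5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{r:2}]
Since $C(K)$ is the sum of $Y$ and the constants, by Theorem \ref{p:1} it suffices to lift every $T:Y\lra\ell_\infty/c_0$ with $\|T\|\le1$. Take $a$ and $(\nu_k)$ from Proposition \ref{r:6}. Put $Sy=(\nu_k(y))_k$, $\tau=\eps/18$, $\theta=1-\tau/2$, and
\[ T_1y=(T-\tau qS)(y\chi_{\omega\sm a}). \]
Let $h\in\cB$ vanish on $a$. Considering separately $k\in W(h,\eps)$ and the remaining $k$, we get
\[ \limsup_k\bigl(t_k(h)-\tau\nu_k(h)\bigr)\le\max(1-\tau/2,\ 1-\eps+9\tau)=\theta. \]
The same holds for $-h$. The closed convex hull of these functions $h$ is the unit ball of $\{y\in Y:y|a=0\}$. Hence $\|T_1\|\le\theta$.

We have $(T-T_1)y=T(y\chi_a)+\tau qS(y\chi_{\omega\sm a})$. By (R1), the space $\{y\chi_a:y\in Y\}$ has density at most $\omega_1$. So Theorem \ref{ma:1} lifts the first term with norm at most $4$, and $T-T_1$ has a lifting of norm at most $5$.

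The number $\theta<1$ does not depend on $T$. Repeating the argument, we obtain $T_0=T,T_1,T_2,\ldots$ such that $\|T_n\|\le\theta^n$ and $T_n-T_{n+1}$ has a lifting of norm at most $5\theta^n$. The sum of these liftings is a lifting of $T$.
\end{proof}

\section{A tame ring of size continuum}\label{forcing}

\subsection{The iteration}
Let $\Omega=\{\alpha<\omega_2:\cf\alpha=\omega_1\}$. We start from a model $V$ of GCH and $\diamondsuit(\Omega)$, such as $L$. Write $H(\omega_2)$ as a continuous increasing union of sets $X_\alpha$, $\alpha<\omega_2$, of size $\omega_1$. Fix sets $\Gamma_\alpha\sub X_\alpha$, $\alpha\in\Omega$, such that $\{\alpha\in\Omega:\Gamma\cap X_\alpha=\Gamma_\alpha\}$ is stationary for every $\Gamma\sub H(\omega_2)$.

We define a finite support iteration $(\bP_\alpha)_{\alpha\le\omega_2}$ of ccc posets of size at most $\omega_1$, coded so that $\bP_{\omega_2}\sub H(\omega_2)$. The extension by $\bP_\alpha$ is denoted by $V_\alpha$. Nodes, triples and sequences of continuous maps are coded by reals, and names for them are nice names. For $\alpha<\omega_2$ there are at most $\omega_1$ such $\bP_\alpha$-names, so CH holds in $V_\alpha$. If $\cf\alpha>\omega$, each such name is a $\bP_\beta$-name for some $\beta<\alpha$.

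The iteration adds sets $a_\alpha\sub\omega$. Let $\cI_\alpha$ be the ideal generated by the finite sets and the sets $a_\beta$, $\beta<\alpha$. We pass from $V_\alpha$ to $V_{\alpha+1}$ in three consecutive steps.
\begin{enumerate}
\item Force with a ccc poset $\bQ_\alpha$. For successor $\alpha$ it is given by the usual bookkeeping for ${\rm MA}(\omega_1)$. For $\alpha\in\Omega$ it is specified after Lemma \ref{f:3}. Otherwise it is trivial.
\item Add a Cohen real.
\item Force with pairs $(m,w)\in\omega\times\cI_\alpha$, where $(m',w')$ extends $(m,w)$ if $m'\ge m$, $w'\supset w$ and $w'\cap m=w\cap m$. Let $a_\alpha$ be the union of the second coordinates of the generic filter.
\end{enumerate}
The poset in (3) is $\sigma$-centered. By genericity, the sets $a_\alpha$ are coinfinite and strictly increasing modulo finite sets. The final model satisfies MA and $\con=\omega_2$. In it we put
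\[ \cR=\{b\in\cI_{\omega_2}:b\cap a_\beta\in V_{\beta+1}\mbox{ for every }\beta<\omega_2\}. \]
This is a ring that contains the finite sets and all $a_\alpha$, and omits $\omega$. A function $s$ into $\Sigma$ with domain in $\cI_\alpha$ is a node if and only if $s|a_\beta\in V_{\beta+1}$ for all $\beta<\alpha$. Hence the set $\bT_\alpha(\Sigma)$ of such nodes belongs to $V_\alpha$ and depends only on the iteration below $\alpha$.

Property (R1) follows from CH in the models $V_\alpha$. Property (R2) holds because, by genericity, $a_\alpha$ contains infinitely many terms of each sequence of pairwise disjoint finite sets from $V_\alpha$.

\subsection{Limits of countable cofinality}
Sets of nodes are regarded as posets under extension.

\begin{lemma}\label{f:1}
Let $\delta<\omega_2$ have cofinality $\omega$, and let $C\in V_\delta$ be a subset of $\bT_\delta(\Sigma)$ that is countable in $V_\delta$ and closed under finite modifications. Suppose that, for each $\beta<\delta$, every member of $C$ has an extension in $C$ whose domain almost contains $a_\beta$.

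Then every $r\in C$ extends to a node $s$ with $\dom s=^*a_\delta$ such that, for each $D\in V_\delta$ dense in $C$, infinitely many $m$ satisfy
\begin{equation}\label{stab}
u\cup\bigl(s|[m,\infty)\bigr)\mbox{ extends a member of } D\quad\mbox{for every } u\in\Sigma^m.
\end{equation}
\end{lemma}

\begin{proof}
The Cohen real of step (2) gives a filter on $C$ that contains $r$ and is generic over $V_\delta$. Its union $y$ belongs to $\Sigma^\omega$. For $\beta<\delta$, the function $y|a_\beta$ is a finite modification of the restriction of a node, so it lies in $V_{\beta+1}$. Hence $s=y|(a_\delta\cup\dom r)$ is a node.

Fix $D$ and $m$. Permuting the values at each of the first $m$ coordinates gives automorphisms of $C$. So for every $u\in\Sigma^m$ the function $u\cup(y|[m,\infty))$ is also generic, and it extends some $d_u\in D$. The set $w_m=\bigcup_u\dom d_u$ belongs to $\cI_\delta$.

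A condition $(m_0,w)$ of step (3) is extended by $(m,w\cup(w_m\sm m))$ for any $m\ge m_0$. Therefore $w_m\sm m\sub a_\delta$ for infinitely many $m$, and these $m$ satisfy (\ref{stab}).
\end{proof}

\begin{lemma}\label{f:2}
The ring $\cR$ has property {\rm(R3)}.
\end{lemma}

\begin{proof}
Fix names forced to be a $\Sigma$-node $r$ and dense sets $D_n$. In $V$, take a countable elementary submodel $M$ containing these names and the iteration. Put $\delta=\sup(M\cap\omega_2)$. Let $C$ be the set of values of those names in $M$ that are forced to be $\Sigma$-nodes. Let $D_n'$ be the set of values of those that are forced to lie in $D_n$.

Each of these names is a $\bP_\beta$-name for an element of $\bT_\beta(\Sigma)$, for some $\beta\in M\cap\omega_2$. The sets of names are countable and belong to $V$. Hence $C$ and $D'_n$ belong to $V_\delta$ and are countable there. By elementarity, $C$ satisfies the assumptions of Lemma \ref{f:1} and each $D'_n$ is dense in $C$. The node $s\supset r$ given by that lemma is as required: for $x\in[s]$, use (\ref{stab}) with $u=x|m$.
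\end{proof}

\subsection{Limits of uncountable cofinality}
Write $\bT_\alpha=\bT_\alpha(\Lambda)$. A triple $(s,P,N)$ \emph{escapes} a continuous map $H:\Lambda^\omega\lra\cP(\omega)$ if there is no $x\in\Lambda^\omega$ such that $s\sub^*x$ and $H(x)$ separates $(P,N)$. This says that countably many compact sets are empty, so it is absolute between our models.

For $\alpha\le\omega_2$, a family $\cG\in V_\alpha$ of triples with nodes in $\bT_\alpha$ is \emph{large in $V_\alpha$} if the following holds there. For every $r\in\bT_\alpha$ and every countable set of continuous maps, some $(s,P,N)\in\cG$ with $s\supset r$ escapes all of them.

\begin{lemma}\label{f:3}
Let $\alpha\in\Omega$ and suppose that $\bP_\alpha$ forces $\cG$ to be large in $V_\alpha$. Then in $V_\alpha$ there is a ccc poset of size $\omega_1$ that adds $x\in\Lambda^\omega$ and a Luzin family $\cL$ such that
\begin{enumerate}[(a)]
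\item $x|a_\beta\in V_{\beta+1}$ for every $\beta<\alpha$;
\item for each $(P,N)\in\cL$ there is $s\sub^*x$ with $(s,P,N)\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $V$, list the $\bP_\alpha$-names for continuous maps $\Lambda^\omega\lra\cP(\omega)$, and call their values $H_\xi$, $\xi<\omega_1$. By recursion in $V$ we choose a continuous increasing sequence $(\delta_\xi)_{\xi<\omega_1}$ cofinal in $\alpha$, together with names for nodes $r_\xi$ and triples $(s_\xi,P_\xi,N_\xi)\in\cG$. Let $C_\xi$ be the set of finite modifications of the nodes $s_\zeta$, $\zeta<\xi$. The following are to be forced.
\begin{enumerate}[(i)]
\item $s_\zeta\sub^*r_\xi\sub s_\xi$ for $\zeta<\xi$, and $a_{\delta_\xi}\sub^*\dom r_\xi$.
\item $(s_\xi,P_\xi,N_\xi)$ escapes $H_\zeta$ for all $\zeta\le\xi$.
\item $s_\xi\in\bT_{\delta_{\xi+1}}$, and its name is a $\bP_{\delta_{\xi+1}}$-name.
\item If $\xi$ is a limit ordinal, $r_\xi$ is a node given by Lemma \ref{f:1} for $\delta_\xi$ and $C_\xi$.
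\end{enumerate}
At nonlimit stages, get $r_\xi$ by extending the previous node (initially the empty one) by zeros. At a limit stage, $C_\xi$ belongs to $V_{\delta_\xi}$ and is countable there, by (iii) and because the sequence of names is in $V$. By (i), Lemma \ref{f:1} applies. The members of $C_\xi$ that almost extend a given $s_\zeta$ form a dense set, so (\ref{stab}) gives $s_\zeta\sub^*r_\xi$. In either case, largeness provides the triple and the ccc provides $\delta_{\xi+1}$.

In $V_\alpha$ put $C=\bigcup_\xi C_\xi$. If two members of $C$ agree on their common domain, then their union is in $C$.
\medskip

\noindent{\sc Claim 1.} If $(D_k)_{k<\omega}\in V_\alpha$ is a sequence of dense subsets of $C$, then there is a limit $\xi$ such that each $D_k$ contains a dense subset $D'_k\in V_{\delta_\xi}$ of $C_\xi$.
\medskip

Fix names for the sets $D_k$. An element of $C$ is specified by an index $\zeta$ and a finite description of the modification of $s_\zeta$. For each such specification and each $k$, choose in $V$ a name for an extension lying in $D_k$. By the ccc, it is a $\bP_{\delta_{\zeta'}}$-name for a member of $C_{\zeta'}$, for some $\zeta'<\omega_1$. Any limit $\xi$ closed under these countably many maps $\zeta\mapsto\zeta'$ works.
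\medskip

\noindent{\sc Claim 2.} The poset $C$ is ccc.
\medskip

Let $A$ be a maximal antichain and let $D$ be the set of extensions of its members. Take $\xi$ and $D'\sub D$ from Claim 1. Any $p\in C$ has an extension $p'\in C$ with $r_\xi\sub^*p'$. Choose $m$ satisfying (\ref{stab}) for $r_\xi$ and $D'$, so large that $r_\xi|[m,\infty)\sub p'$. Extend $p'$ so that its domain contains $m$. The result extends a member of $D'$. Thus every element of $C$ is compatible with a member of the countable set $D'$, and so $A$ is countable.
\medskip

Let $x$ be the union of a filter on $C$ generic over $V_\alpha$. Then $x\in\Lambda^\omega$ and $s_\xi\sub^*x$ for all $\xi$, so (a) holds. Every member of $C$ contained in $x$ is compatible with the whole filter, and hence belongs to it.
\medskip

\noindent{\sc Claim 3.} Every $Z\sub\omega$ in $V_\alpha[x]$ equals $H_\zeta(x)$ for some $\zeta$.
\medskip

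Fix a $C$-name $\dot Z$ and let $D_k$ be the set of conditions deciding whether $k\in\dot Z$. Take $\xi$ and $D_k'$ from Claim 1, and $l$ with $r_\xi|[l,\infty)\sub x$. Work in $V_\alpha$. For each $k$ choose $m_k\ge l$ satisfying (\ref{stab}) for $r_\xi$ and $D'_k$. For each $u\in\Lambda^{m_k}$ choose $d_{k,u}\in D'_k$ contained in $u\cup(r_\xi|[m_k,\infty))$. Declare that $k\in H(y)$ if $d_{k,y|m_k}$ forces $k\in\dot Z$. Then $H$ is a continuous map in $V_\alpha$. Since $d_{k,x|m_k}\sub x$ for all $k$, we have $H(x)=Z$.
\medskip

By Claim 3 and (ii), each set in $V_\alpha[x]$ separates $(P_\xi,N_\xi)$ for only countably many $\xi$. Consider the graph from Section \ref{prel} on $\{(P_\xi,N_\xi):\xi<\omega_1\}$. All pairs in an independent set are separated by the union of their first coordinates. So the graph is not a countable union of independent sets. As CH holds in $V_\alpha[x]$, Theorem \ref{p:3} gives a ccc poset of size $\omega_1$ adding a Luzin family $\cL$ of these pairs. The iteration of $C$ with this poset is as required.
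\end{proof}

We can now complete the definition of the iteration. Let $\alpha\in\Omega$. If $\Gamma_\alpha$ is a set of $\bP_\alpha$-names whose values are forced to form a large family in $V_\alpha$, let $\bQ_\alpha$ be the poset given by Lemma \ref{f:3} for that family. Otherwise let $\bQ_\alpha$ be trivial.

\begin{lemma}\label{f:4}
The ring $\cR$ has property {\rm(R4)}.
\end{lemma}

\begin{proof}
Work in the final model. Suppose that the conclusion of (R4) fails for a family of triples $\cF$, and put
\[ \cG=\{(s',P,N):s'\in\bT_{\omega_2},\ (s,P,N)\in\cF\mbox{ for some } s\sub s'\}. \]

\noindent{\sc Claim.} The family $\cG$ is large.
\medskip

Take a node $r$ and continuous maps $H_n$. The conclusion of (R4) fails for $s_0=r$ and the countably many maps $y\mapsto H_n(u\cup(y|[m,\infty)))$, where $u\in\Lambda^m$. So there is $(s,P,N)\in\cF$ with $s\supset r$ such that $H_n(y)$ does not separate $(P,N)$ for any $n$ and any $y\in\Lambda^\omega$ with $y=^*\bar s$.

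Failing to separate is an open condition. Hence for each $m$ there is $m'>m$ such that $H_n(y)$ does not separate $(P,N)$ whenever $n\le m$ and $y$ agrees with $\bar s$ on $[m,m')$. Choose a disjoint sequence of such intervals. By (R2), some $a\in\cR$ contains $\dom s$ and infinitely many of them. Then $(\bar s|a,P,N)\in\cG$ escapes every $H_n$, and the claim is proved.
\medskip

The claim applies in particular to the family of all triples, for which the conclusion of (R4) plainly fails. By mixing names, we can therefore give $\cG$ a name that is forced to be large by the trivial condition. Let $\Gamma\in V$ be the set of names for triples that are forced to lie in $\cG$. For each name for a node together with a sequence of continuous maps, choose in $V$ a member of $\Gamma$ forced to witness largeness.

For all $\alpha\in\Omega$ in some club, $\Gamma\cap X_\alpha$ consists of $\bP_\alpha$-names for triples with nodes in $\bT_\alpha$, and it contains the witnesses chosen for all $\bP_\alpha$-names with nodes in $\bT_\alpha$. By the absoluteness of escaping, its values are then forced to form a large family in $V_\alpha$. Choose such an $\alpha$ with $\Gamma\cap X_\alpha=\Gamma_\alpha$. Let $x$ and $\cL$ be added by $\bQ_\alpha$.

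By Lemma \ref{f:3}(a), $x|a_\alpha$ is a node. By (b), each pair in $\cL$ comes from a triple in $\cF$ whose node belongs to $\bT_\alpha$ and is almost contained in $x$. Such a node is contained in one of the countably many finite modifications of $x|a_\alpha$. One modification $s'$ serves for uncountably many pairs in $\cL$, and no set almost separates all of these. So the assumption of (R4) fails for $\cF$.
\end{proof}

\begin{theorem}\label{f:5}
If ZFC is consistent, then so is ZFC together with MA, $\con=\omega_2$ and the existence of a zero-dimensional compactification $K$ of $\omega$ such that $K$ has weight $\con$ and $\ext(C(K),c_0)=0$.
\end{theorem}

\begin{proof}
In the model constructed above, $\cR$ is tame by Lemmas \ref{f:2} and \ref{f:4} and the remarks on (R1) and (R2). Let $K$ be the Stone space of the algebra generated by $\cR$. This algebra contains all finite sets, so $K$ is a compactification of $\omega$. It also contains the $\omega_2$ distinct sets $a_\alpha$, so the weight of $K$ is $\con$. Theorem \ref{r:2} gives $\ext(C(K),c_0)=0$.
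\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A.\ Avil\'es, M.\ Korpalski, \emph{Barely alternating real almost chains and extension operators for compact lines}, preprint.

\bibitem{AMP20} A.\ Avil\'es, W.\ Marciszewski, G.\ Plebanek, \emph{Twisted sums of $c_0$ and $C(K)$-spaces: A solution to the CCKY problem}, Adv.\ Math.\ 369 (2020); arXiv:1902.07783.

\bibitem{CCKY03} F.\ Cabello S\'anchez, J.M.F.\ Castillo, N.J.\ Kalton, D.T.\ Yost, \emph{Twisted sums with $C(K)$ spaces}, Trans.\ Amer.\ Math.\ Soc.\ 355 (2003), 4523--4541.

\bibitem{Ca16} J.M.F.\ Castillo, \emph{Nonseparable $C(K)$-spaces can be twisted when $K$ is a finite height compact}, Topology Appl.\ 198 (2016), 107--116.

\bibitem{Co20} C.\ Correa, \emph{Nontrivial twisted sums for finite height spaces under Martin's Axiom}, arXiv:1808.00205.

\bibitem{CT16} C.\ Correa, D.V.\ Tausk, \emph{Nontrivial twisted sums of $c_0$ and $C(K)$}, J.\ Funct.\ Anal.\ 270 (2016), 842--853.

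\bibitem{CT19} C.\ Correa, D.V.\ Tausk, \emph{Local extension property for finite height spaces}, Fund.\ Math.\ 245 (2019), 149--165.

\bibitem{vDP80} E.K.\ van Douwen, T.C.\ Przymusi\'nski, \emph{Separable extensions of first countable spaces}, Fund.\ Math.\ 105 (1980), 147--158.

\bibitem{Do22} A.\ Dow, \emph{Automorphisms of $\cP(\omega)/{\rm fin}$ and large continuum}, arXiv:2207.10557.

\bibitem{DH14} A.\ Dow, K.P.\ Hart, \emph{Reflecting Lindel\"of and converging $\omega_1$-sequences}, Fund.\ Math.\ 224 (2014), 205--218.

\bibitem{Fa00} I.\ Farah, \emph{Analytic quotients}, Mem.\ Amer.\ Math.\ Soc.\ 148 (2000), no.\ 702.

\bibitem{Fr84} D.H.\ Fremlin, \emph{Consequences of Martin's axiom}, Cambridge University Press, 1984.

\bibitem{Hu77} M.\ Hu\v{s}ek, \emph{Topological spaces without $\kappa$-accessible diagonal}, Comment.\ Math.\ Univ.\ Carolin.\ 18 (1977), 777--788.

\bibitem{JS92} I.\ Juh\'asz, Z.\ Szentmikl\'ossy, \emph{Convergent free sequences in compact spaces}, Proc.\ Amer.\ Math.\ Soc.\ 116 (1992), 1153--1160.

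\bibitem{KR83} N.J.\ Kalton, J.W.\ Roberts, \emph{Uniformly exhaustive submeasures and nearly additive set functions}, Trans.\ Amer.\ Math.\ Soc.\ 278 (1983), 803--816.

\bibitem{KP23} M.\ Korpalski, G.\ Plebanek, \emph{Countable discrete extensions of compact lines}, arXiv:2305.04565.

\bibitem{Ku80} K.\ Kunen, \emph{Set theory. An introduction to independence proofs}, North-Holland, 1980.

\bibitem{MP18} W.\ Marciszewski, G.\ Plebanek, \emph{Extension operators and twisted sums of $c_0$ and $C(K)$ spaces}, J.\ Funct.\ Anal.\ 274 (2018), 1491--1529.

\bibitem{Sh82} S.\ Shelah, \emph{Proper forcing}, Lecture Notes in Math.\ 940, Springer, 1982.

\bibitem{SS88} S.\ Shelah, J.\ Stepr\={a}ns, \emph{PFA implies all automorphisms are trivial}, Proc.\ Amer.\ Math.\ Soc.\ 104 (1988), 1220--1225.

\bibitem{To89} S.\ Todorcevic, \emph{Partition problems in topology}, Contemp.\ Math.\ 84, Amer.\ Math.\ Soc., 1989.

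\bibitem{Ve93} B.\ Veli\v{c}kovi\'c, \emph{OCA and automorphisms of $\cP(\omega)/{\rm fin}$}, Topology Appl.\ 49 (1993), 1--13.

\end{thebibliography}

\end{document}
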